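\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}

\title{A sharp extinction criterion and an infinite-order phase transition for long-range contact processes\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

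\begin{document}
\maketitle

\begin{abstract}
We consider the contact process on $\Z^d$ with infection rates $\lambda|x-y|^{-\alpha}$, $\alpha>d$, and iid mean recovery times $\tau_x\geq0$. For every law of the environment, we determine the critical value $\lambda_c$ up to constants that depend only on $d$ and $\alpha$. In particular, there is an extinction phase if and only if $\E[\tau^{d/\alpha}\log^+\tau]<\infty$, and on a lattice diluted to density $\rho$ the critical value is of order $(\rho\log(\e/\rho))^{-\alpha/d}$. A conjecture of Jahnel and Vu follows. We also prove that the Griffiths exponent is at most $\alpha$ up to and including the critical point, as predicted by Juh\'asz, Kov\'acs and Igl\'oi. For a class of environments with unbounded recovery times, we locate the critical point exactly. There, the process dies out, the exponent equals $\alpha$, and the survival probability vanishes to infinite order.
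\end{abstract}

\section*{Introduction}

In the contact process \cite{Har74,Lig99}, infected individuals recover at random and pass the infection on to others in the meantime. If the rates form a random environment, the process is a directed percolation model with correlations of infinite range along the time axis. Even the existence of a phase transition is then delicate, because rare favourable regions store the infection for a very long time. For nearest-neighbour infections, such a region can only reach a distance that is logarithmic in its lifetime. Accordingly, extinction is known under moment conditions on the \emph{logarithms} of the rates \cite{Lig91,Kle94}. Survival in hostile environments has been established by multiscale arguments, see \cite{BDS91,KSV22} and, for undirected models, \cite{Hof05}. A recurring aim in this area is to identify the moments of the environment that decide whether there is a transition \cite{HSST23}.

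Jahnel and Vu \cite{JV23} added long-range infections with polynomial decay. Their model, the LoRaC, lives on a diluted line and is subject to random lockdowns. They proved that it survives if recovery is slow enough. They also conjectured that a sufficiently sparse population forces extinction, whatever the other parameters are. The first-moment method, which they use for fast recovery, cannot show this. Every dilution leaves arbitrarily large fully populated regions. Without lockdowns, their lifetimes are exponential in their size, and long-range infections let them reach a distance that is a \emph{power} of their lifetime.

The same mechanism was studied in the physics literature by Juh\'asz, Kov\'acs and Igl\'oi \cite{JKI15}, using strong-disorder renormalisation and simulations. Below the critical point, the lifetimes of rare regions have a tail $t^{-d/z}$, where $z$ is called the Griffiths exponent. For infection rates $|x-y|^{-\alpha}$, they predict that $z$ cannot exceed $\alpha$ and that the transition takes place when $z$ reaches $\alpha$. The rigorous results on long-range contact processes that we know of concern other settings, such as homogeneous rates \cite{BN26} or long-range random graphs \cite{GHLM25}.

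In this paper, we determine which iid recovery times admit a phase transition, and where it lies up to constant factors. The answer is a single expectation and holds in every dimension. The conjecture of Jahnel and Vu follows, with an explicit density. We prove the inequality $z\leq\alpha$ for all environments. We prove the equality $z=\alpha$ at criticality for a class of environments in which the transition also turns out to be of infinite order. This class does not contain the diluted lattice. There, we obtain the equality only in the limit of strong dilution.

Several ingredients are borrowed. Reversible relatives of the contact process go back to the work on nearest particle systems, see \cite{GL82}, \cite{CL92} for random environments and \cite{Puh99} for trees. Fractional moments whose order is dictated by the decay of the kernel are a standard tool for disordered pinning models \cite{Ton08,DGLT09}. Replacing a metric by a random hierarchical one is an idea from computer science \cite{Bar96}. For survival, we use the recursion of Collet, Eckmann, Glaser and Martin \cite{CEGM84} and Derrida and Retaux \cite{DR14}. Our moment condition is the counterpart of the condition for a phase transition in that recursion, see also \cite{HS18,CDDHLS21}. The new steps are a supermultiplicativity inequality for extinction times, which links the contact process to the recursion, and a matching bound for fractional moments of a sum over trees.

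The paper is organised as follows:
\begin{itemize}
\item Section \ref{sec:main} contains the model, the results, open questions and the idea of the proof.
\item Section \ref{sec:skeleton} states the two core propositions and derives the results from them.
\item Sections \ref{sec:extinction} and \ref{sec:survival} prove these propositions. Section \ref{sec:lorac} transfers extinction to the LoRaC.
\end{itemize}

\section{A long-range contact process with random recovery times}\label{sec:main}

As in \cite{JV23}, we think of the sites of the lattice as locations that are either empty or carry a house. Houses differ in how long they stay infected. An infected house can infect any other house, at a rate that decays polynomially with the distance.

\subsection{The model and its phase transition}

\begin{defn}[The model]
Let $d\geq1$, $\alpha>d$ and $\lambda>0$. The \textbf{environment} $(\tau_x)_{x\in\Z^d}$ consists of iid copies of a random variable $\tau\in[0,\infty)$ with $\P(\tau>0)>0$. A site with $\tau_x=0$ is \textbf{empty} and is never infected. All other sites are \textbf{houses}. An infected house $x$ recovers at rate $1/\tau_x$ and infects each house $y\neq x$ at rate $\lambda|x-y|^{-\alpha}$, where $|\cdot|$ is the supremum norm.
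\end{defn}

We write $\P,\E$ for the environment, and $P_x,E_x$ for the process in a given environment started from the single infected site $x$. The extinction time is $\zeta$, with $\zeta=0$ if $x$ is empty. We use the graphical representation by recovery marks and infection arrows \cite{Lig99}. It shows that the process is increasing in the initial state, in $\lambda$ and in each $\tau_x$.

\begin{defn}[Survival]
Set
\[
\bar P(t):=\E[P_0(\zeta>t)],\qquad\theta:=\lim_{t\to\infty}\bar P(t),\qquad\lambda_c:=\inf\{\lambda>0:\theta>0\}.
\]
The process \textbf{survives} if $\theta>0$ and \textbf{dies out} otherwise.
\end{defn}

\begin{notation*}
Throughout, $a:=d/\alpha\in(0,1)$. For $\kappa\in[a,1]$, let
\[
\Xi_\kappa(s):=\begin{cases}s&0\leq s\leq1,\\ s^\kappa(1+\log s)&s>1,\end{cases}\qquad\Xi:=\Xi_a,\qquad\I(\lambda):=\E[\Xi(\lambda\tau)].
\]
Constants $c,C\in(0,\infty)$ may change from line to line. Unless we say otherwise, they depend only on $d$ and $\alpha$, as do the constants implicit in $\asymp$.
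\end{notation*}

Our main result is that $\I(\lambda)$ decides the fate of the infection.

\begin{thm}[Survival and extinction]\label{thm:main}
There are constants $0<c_1<1<c_2<\infty$, depending only on $d$ and $\alpha$, such that for every law of $\tau$:
\begin{enumerate}
\item If $\I(\lambda)\leq c_1$, then the process dies out and $\bar P(t)\leq4(\lambda t)^{-a}$ for all $t>0$.
\item If $c_2\leq\I(\lambda)\leq\infty$, then the process survives.
\end{enumerate}
\end{thm}

\begin{cor}[The critical value]\label{cor:critical}\
\begin{enumerate}
\item For every law of $\tau$, we have $\lambda_c\asymp\lambda_*:=\sup\{\lambda\geq0:\I(\lambda)\leq1\}$.
\item We have $\lambda_c>0$ if and only if $\E[\tau^{d/\alpha}\log^+\tau]<\infty$.
\item On the \textbf{diluted lattice}, where $\P(\tau=1)=\rho=1-\P(\tau=0)$, we have
\[
\lambda_c\asymp\big(\rho\log(\e/\rho)\big)^{-\alpha/d}\qquad\text{for }\rho\in(0,1].
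\]
\end{enumerate}
\end{cor}

Next, recall the LoRaC of \cite{JV23}. Each $x\in\Z$ is independently a house with probability $\rho$. A vertex $(t,x)\in\Z\times\Z$ is open with probability $p$ if $x$ is a house, and closed otherwise. The directed edge $(t,x)\to(t+1,y)$ is open with probability $(1+|x-y|)^{-\alpha}$. All these choices are independent. If there is a lockdown at time $t$, the edges from time $t$ with $y\neq x$ are closed. The model percolates if there is an infinite directed path of open vertices and edges. The following proves \cite[Conjecture 6]{JV23}.

\begin{thm}[Sparse populations]\label{thm:lorac}
For every $\alpha>1$, there is $c>0$ with the following property. For all $p\in(0,1)$ and any set of lockdown times, the LoRaC almost surely does not percolate if
\[
\rho\leq c\,\frac{(1-p)^{1/\alpha}}{\log(\e/(1-p))}.
\]
\end{thm}

\subsection{Rare regions and critical behaviour}

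For a finite set $A\subset\Z^d$, let $\zeta_A$ be the extinction time of the process restricted to $A$. We measure the lifetime of $A$ by
\[
V(A):=\sum_{x\in A}E_x[\zeta_A].
\]
Let $\Lambda_n:=[0,2^n)^d\cap\Z^d$, and let $n(t)$ be the smallest $n$ with $2^n\geq(\log t)^2$. We define the \textbf{Griffiths exponent} $z=z(\lambda)\in[0,\infty]$ by
\[
\frac dz:=\liminf_{t\to\infty}\frac{-\log\P\big(V(\Lambda_{n(t)})>t\big)}{\log t}.
\]

\begin{thm}[The Griffiths exponent]\label{thm:griffiths}
For every law of $\tau$, all $0<\lambda\leq\lambda_c$, $n\geq0$ and $t>0$,
\[
\P\big(V(\Lambda_n)>t\big)\leq c_2\,|\Lambda_n|\,(\lambda t)^{-d/\alpha}.
\]
In particular, $z(\lambda)\leq\alpha$. On the diluted lattice with small $\rho$,
\[
\alpha-C\,\frac{\log\log(1/\rho)}{\log(1/\rho)}\leq z(\lambda_c)\leq\alpha.
\]
\end{thm}

We now let the control parameter act on the depth of the traps in the environment. For example, suppose that a house with $N_x$ residents recovers at rate $r^{N_x}$, because all of them have to recover together. Suppose also that $\P(N_x=n)\propto n^{-\gamma}q^n$ for $n\geq1$, where $\gamma>2$ and $q,r\in(0,1)$. This is the case $H=N_0\log(1/q)$, $\beta=\log r/\log q$ of the next theorem.

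\begin{thm}[An infinite-order transition]\label{thm:infinite}
Let $H\geq0$ satisfy $\E[H\e^H]<\infty$ and $\E[\e^{(1+\varepsilon)H}]=\infty$ for all $\varepsilon>0$. Let $\tau=\e^{\beta H}$ with $\beta>0$, and set $\beta_c:=\alpha/d$. There is $\lambda_0>0$ such that the following holds for every $\lambda\in(0,\lambda_0]$, with constants that may also depend on $\lambda$ and the law of $H$.
\begin{enumerate}
\item The process survives if and only if $\beta>\beta_c$.
\item For $1\leq\beta\leq\beta_c$, we have $z=d\beta$ and $\limsup_{t\to\infty}\log\bar P(t)/\log t=-d/z$. In particular, $z=\alpha$ at the critical point.
\item For $\beta=\beta_c+\delta$ with $\delta\in(0,1]$, we have $\theta\leq C\e^{-1/\delta}$.
\item Suppose that $\P(H>h)\asymp h^{-\gamma}\e^{-h}$ for $h\geq1$, where $\gamma>2$. Then the limit superior in Point 2 is a limit, and for $\beta=\beta_c+\delta$ with small $\delta>0$,
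\[
\exp\Big(-\frac C\delta\log\frac1\delta\Big)\leq\theta\leq\exp\Big(-\frac c\delta\log\frac1\delta\Big).
\]
\end{enumerate}
\end{thm}

For heavier tails we have $\lambda_c=0$, and the same estimates give the critical exponent.

\begin{cor}[Heavy tails]\label{cor:heavy}
If $\P(\tau>t)=t^{-b+o(1)}$ with $0<b<a$, then $\theta=\lambda^{ab/(a-b)+o(1)}$ as $\lambda\downarrow0$.
\end{cor}

\subsection{Open questions}

On the diluted lattice, the long-lived regions are not single houses but clusters built on many scales. Our upper and lower bounds for their lifetimes differ by a constant factor per house. This is harmless for the order of $\lambda_c$, but it prevents us from reaching the critical point itself. The first assertion below is the prediction of \cite{JKI15}. The second is suggested by the behaviour of the Derrida--Retaux recursion \cite{CDDHLS21}.

\begin{conjecture}[Critical diluted lattice]
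For small $\rho$, we have $z(\lambda_c)=\alpha$, and $\theta=\exp(-(\lambda-\lambda_c)^{-1/2+o(1)})$ as $\lambda\downarrow\lambda_c$.
\end{conjecture}

Lockdowns only help extinction, so they play no role in Theorem \ref{thm:lorac}. Our survival proof does not allow them, and we do not know whether they change the order of the critical value in Corollary \ref{cor:critical}.

\subsection{Idea of proof}

Take $\lambda=1$. Two houses with recovery times $\tau,\tau'$ at distance $r$ keep reinfecting each other if $r^\alpha\leq\min(\tau,\tau')$. The pair then acts like one house with recovery time $\tau\tau'r^{-\alpha}$. Raise this to the power $a$ and sum over the position of the second house. Since $r^{-\alpha a}=r^{-d}$, every dyadic scale contributes equally, and the number of scales is logarithmic. This explains the function $\Xi$. The proof makes this picture rigorous from both sides:
\begin{enumerate}
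\item The process is dominated by a reversible chain. This bounds its mean extinction time by a sum over trees in $\Z^d$.
\item H\"older's inequality lets us replace the Euclidean distance by a hierarchical one.
\item We sort the trees into patterns and bound the $a$-th moment of each pattern. Houses are integrated out in the order of their recovery times, with an exponent that increases to $1$. This yields the logarithm and gives extinction.
\item Conversely, $1+JV$ is supermultiplicative when sets are joined by rates of at least $J$. Hence the lifetimes of dyadic boxes dominate a Derrida--Retaux recursion.
\item If this recursion is supercritical, then lifetimes are exponential in the volume, which forces survival.
\end{enumerate}

\section{Proof skeleton}\label{sec:skeleton}

Speeding up time shows that the model with parameters $(\lambda,\tau)$ at time $t$ is the model with parameters $(1,\lambda\tau)$ at time $\lambda t$. We therefore state the core estimates for $\lambda=1$.

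\subsection{The core estimates}

\begin{prop}[Moments of the lifetime]\label{prop:moment}
Let $\lambda=1$. There is $c_1\in(0,1)$ such that for every $\kappa\in[a,1]$,
\[
\E[\Xi_\kappa(\tau)]\leq c_1\qquad\text{implies}\qquad\E\big[(E_0[\zeta])^\kappa\big]\leq4.
\]
In that case, $\bar P(t)\leq4t^{-\kappa}$ for all $t>0$.
\end{prop}

The last assertion follows from $P_0(\zeta>t)\leq\min(1,E_0[\zeta]/t)\leq(E_0[\zeta]/t)^\kappa$. The proposition also gives information above the critical point.

\begin{lem}[Truncation]\label{lem:truncation}
Let $\lambda=1$ and $K>0$. If $\E[\Xi(\tau\wedge K)]\leq c_1$, then $\theta\leq4K^{-a}$.
\end{lem}

\begin{proof}
Run the process from $0$ with recovery times $\tau_x\wedge K$. Let $\zeta'$ be its extinction time and let $S$ be the first time at which a house with $\tau_x\geq K$ is infected. Up to time $S$, it can be coupled to agree with the original process. By Proposition \ref{prop:moment}, $\zeta'$ is almost surely finite, so survival of the original process requires $S<\infty$. The strong Markov property gives $E_0[\zeta']\geq KP_0(S<\infty)$. Hence $\theta\leq\E[(E_0[\zeta']/K)^a]\leq4K^{-a}$.
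\end{proof}

\begin{prop}[Long lifetimes force survival]\label{prop:survival}
Let $\lambda=1$. There is $c_2\in(1,\infty)$ such that:
\begin{enumerate}
\item If $\E[\Xi(2^{-\alpha n}V(\Lambda_n))]\geq c_2$ for some $n\geq0$, then $\theta>0$.
\item If $K^a\,\P(\tau\geq K)\geq2^{3d+1}$, then $\theta\geq cK^{-a}/\log K$.
\item If $\tau_x\geq s$ for all $x\in\Lambda_n$, then $1+V(\Lambda_n)\geq(4^{-\alpha}s)^{|\Lambda_n|}$.
\end{enumerate}
\end{prop}

\subsection{Deriving the results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Point 1 is Proposition \ref{prop:moment} with $\kappa=a$. Point 2 is Proposition \ref{prop:survival} Point 1 with $n=0$, since $V(\Lambda_0)=\tau_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
The ratio $\Xi(s)/s^a$ is increasing, so $\I(K\lambda)\geq K^a\I(\lambda)$ for $K\geq1$. Thus $\I(\lambda)\leq c_1$ for $\lambda<c_1^{1/a}\lambda_*$, and $\I(\lambda)\geq c_2$ for $\lambda>c_2^{1/a}\lambda_*$. This gives Point 1. If $\E[\tau^a\log^+\tau]<\infty$, then $\I(\lambda)\to0$ as $\lambda\downarrow0$ by dominated convergence. Otherwise, $\I(\lambda)=\infty$ for all $\lambda>0$. This gives Point 2. On the diluted lattice, $\lambda_*$ solves $\rho\lambda_*^a(1+\log\lambda_*)=1$, which gives Point 3.
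\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:griffiths}]
For $\lambda<\lambda_c$, Proposition \ref{prop:survival} Point 1 and rescaling show that
\[
\E\big[\Xi(\lambda2^{-\alpha n}V(\Lambda_n))\big]\leq c_2.
\]
Since $V(\Lambda_n)$ is continuous and increasing in $\lambda$, this extends to $\lambda=\lambda_c$ by monotone convergence. Put $s=\lambda t2^{-\alpha n}$. If $s\geq1$, Markov's inequality gives $\P(V(\Lambda_n)>t)\leq c_2s^{-a}$. If $s<1$, this bound is trivial. It is the claimed inequality, and $z\leq\alpha$ follows because $\log|\Lambda_{n(t)}|=o(\log t)$.

On the diluted lattice, $\Lambda_k$ consists only of houses with probability $\rho^{|\Lambda_k|}$. Let $\lambda>4^\alpha$. By Proposition \ref{prop:survival} Point 3, on this event $V(\Lambda_k)>t_k$ for a sequence with $\log t_k\sim|\Lambda_k|\log(4^{-\alpha}\lambda)$. For large $k$, we have $k\leq n(t_k)$. Hence
\[
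z(\lambda)\geq d\,\frac{\log(4^{-\alpha}\lambda)}{\log(1/\rho)}.
\]
Now insert $\lambda=\lambda_c$ and use Corollary \ref{cor:critical} Point 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
For $\lambda\leq1\leq s$ and $\kappa\in[a,1]$, we have
\begin{equation}\label{eq:xi}
\Xi_\kappa(\lambda s)\leq\lambda^a s^\kappa(1+\log s).
\end{equation}
We will meet three bounds of the form $C'\lambda^a$, where $C'$ depends only on $d$, $\alpha$ and the law of $H$. Choose $\lambda_0\leq1$ such that each of them is at most $c_1$.

\emph{Points 1 and 2.} Let $1\leq\beta\leq\beta_c$ and $\kappa=1/\beta$. By \eqref{eq:xi},
\[
\E[\Xi_\kappa(\lambda\tau)]\leq\lambda^a\E[(1+\beta_cH)\e^H]\leq C'\lambda^a.
\]
Proposition \ref{prop:moment} gives $\bar P(t)\leq4(\lambda t)^{-\kappa}$. By subadditivity, it also gives $\E[V(\Lambda_n)^\kappa]\leq4\lambda^{-\kappa}|\Lambda_n|$, so $d/z\geq\kappa$. Conversely, $\bar P(t)\geq\e^{-1}\P(\tau>t)$ and $V(\Lambda_n)\geq\tau_0$. Our assumptions on $H$ say that $\limsup_t\log\P(\tau>t)/\log t=-\kappa$. This proves Point 2. Under the assumption of Point 4, this limit superior is a limit, and hence so is the one in Point 2. By monotonicity, the process dies out for all $\beta\leq\beta_c$. For $\beta>\beta_c$, we have $\I(\lambda)=\infty$ and it survives.

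\emph{Point 3.} Let $\beta=\beta_c+\delta$, so that $a\beta=1+a\delta$. For $h>0$, set $K=\lambda\e^{\beta h}$. By \eqref{eq:xi},
\begin{equation}\label{eq:trunc}
\E[\Xi(\lambda\tau\wedge K)]\leq\lambda^a\,\E\big[(1+\beta(H\wedge h))\,\e^{(1+a\delta)(H\wedge h)}\big].
\end{equation}
Whenever this is at most $c_1$, Lemma \ref{lem:truncation} gives $\theta\leq4\lambda^{-a}\e^{-h}$. For $h=1/\delta$, the right-hand side of \eqref{eq:trunc} is at most $C'\lambda^a$.

\emph{Point 4.} Take $h=(\gamma-2)\delta^{-1}\log(1/\delta)$. After integration by parts, the expectation on the right of \eqref{eq:trunc} is bounded by a constant times
\[
1+\int_1^hx^{1-\gamma}\e^{a\delta x}\,dx\leq1+\e\int_1^\infty x^{1-\gamma}\,dx+\delta^{-a(\gamma-2)}\int_{1/\delta}^\infty x^{1-\gamma}\,dx.
\]
This is bounded uniformly in $\delta\leq1$, so \eqref{eq:trunc} is again at most $C'\lambda^a$, and the upper bound follows. For the lower bound, take $h=(\gamma+1)(a\delta)^{-1}\log(1/\delta)$. Then
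\[
K^a\,\P(\lambda\tau\geq K)\geq c\,h^{-\gamma}\e^{a\delta h}\longrightarrow\infty\qquad\text{as }\delta\downarrow0,
\]
and Proposition \ref{prop:survival} Point 2 applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heavy}]
Let $K=\lambda^{-s}$ with $s>0$, and let $\lambda\downarrow0$. Integration by parts gives
\[
\E[\Xi(\lambda\tau\wedge K)]\leq\E[\lambda\tau\wedge1]+\lambda^{b-s(a-b)+o(1)},
\]
while $K^a\P(\lambda\tau\geq K)=\lambda^{b-s(a-b)+o(1)}$. Apply Lemma \ref{lem:truncation} for $s<b/(a-b)$ and Proposition \ref{prop:survival} Point 2 for $s>b/(a-b)$.
\end{proof}

\section{Details: extinction}\label{sec:extinction}

This section proves Proposition \ref{prop:moment}. We take $\lambda=1$ and write $J_{xy}:=|x-y|^{-\alpha}$.

\subsection{A reversible majorant}

By a tree in $\Z^d$, we mean a finite tree whose vertices are distinct sites and whose edges may join any two of them. Its weight is
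\[
W(T):=\prod_{x\in T}\tau_x\prod_{\{x,y\}\text{ edge of }T}J_{xy}.
\]

\begin{lem}[Tree bound]\label{lem:tree}
In every environment, $E_0[\zeta]\leq Y:=\sum_{T\ni0}W(T)$.
\end{lem}

\begin{proof}
We may assume that $0$ is a house. Fix a finite set $\Lambda\ni0$ of houses. For $0\in A\subset\Lambda$, let $\pi(A)$ be the total weight of the trees with vertex set $A$. Consider the Markov chain $(A_t)$ on such sets, started from $\{0\}$, in which
\begin{itemize}
\item each $x\in A\setminus\{0\}$ is removed at rate $1/\tau_x$,
\item each $x\in\Lambda\setminus A$ is added at rate $\pi(A\cup\{x\})/(\tau_x\pi(A))$.
\end{itemize}
This chain is irreducible and reversible with respect to $\pi$. Attaching $x$ as a leaf shows that
\[
\pi(A\cup\{x\})\geq\pi(A)\,\tau_x\sum_{y\in A}J_{xy}.
\]
So the rate of adding $x$ is at least the rate at which any subset of $A$ infects $x$. We can therefore couple the chain with the contact process $(\eta_t)$ in $\Lambda$, started from $\{0\}$, such that $\eta_t\subset A_t$ for all $t$. The two use the same recovery marks away from $0$, and the recovery marks at $0$ are independent of the chain.

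Let $S$ be the first recovery mark at $0$ that occurs while $A_t=\{0\}$. Then $\zeta_\Lambda\leq S$. The mean time spent in $\{0\}$ before $S$ is $\tau_0=\pi(\{0\})$. Decomposing the chain into excursions from $\{0\}$, the mean time spent in $A$ before $S$ is $\tau_0\pi(A)/\pi(\{0\})=\pi(A)$. Hence $E_0[\zeta_\Lambda]\leq\sum_A\pi(A)\leq Y$. Finally, $\zeta_\Lambda\uparrow\zeta$ as $\Lambda$ exhausts the houses, since every infection path of finite duration visits finitely many sites.
\end{proof}

\subsection{Random dyadic grids}

Let $\sigma=(\sigma_i)_{i\geq0}$ be iid and uniform on $\{0,1\}^d$, with expectation $\mathbf E$. The \textbf{$j$ cubes} are the sets
\[
\sum_{i<j}2^i\sigma_i+2^jk+\Lambda_j,\qquad k\in\Z^d.
\]
They form nested partitions of $\Z^d$. Let $j(x,y)$ be the smallest $j$ such that $x$ and $y$ lie in the same $j$ cube. Define $W_\sigma(T)$ and $Y_\sigma$ like $W(T)$ and $Y$, but with $J_{xy}$ replaced by
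\[
J^\sigma_{xy}:=C_0\,2^{-\alpha j(x,y)},\qquad C_0:=(8d)^\alpha.
\]

\begin{lem}[Passing to a hierarchical distance]\label{lem:grid}
For every $\kappa>0$, we have $Y^\kappa\leq\mathbf E[Y_\sigma^\kappa]$.
\end{lem}

\begin{proof}
The probability that $j(x,y)>j$ is at most $d|x-y|2^{-j}$. Thus $\mathbf E[j(x,y)]\leq\log_2(d|x-y|)+3$, that is, $\log J_{xy}\leq\mathbf E[\log J^\sigma_{xy}]$. It follows that $W(T)\leq\exp\mathbf E[\log W_\sigma(T)]$ for every tree.

We may assume $\tau_0>0$ and, by monotone convergence, restrict all sums to the trees of positive weight in a finite set. Jensen's inequality gives
\[
\sum_T\exp\mathbf E\Big[\log\frac{W_\sigma(T)}{Y_\sigma}\Big]\leq\sum_T\mathbf E\Big[\frac{W_\sigma(T)}{Y_\sigma}\Big]=1.
\]
Hence $Y\leq\exp\mathbf E[\log Y_\sigma]$, and a second use of Jensen's inequality proves the claim.
\end{proof}

From now on, we fix $\sigma$ such that all $j(x,y)$ are finite. Our bounds will not depend on it.

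\subsection{Levels and patterns}

Fix $\kappa\in[a,1]$ and assume that $I:=\E[\Xi_\kappa(\tau)]\leq1/2$. In particular, $\P(\tau\leq1)\geq1/2$. A site $x\neq0$ has \textbf{level} $u(x)=0$ if $\tau_x\leq1$, and level $u(x)=u\geq1$ if $2^{u-1}<\tau_x\leq2^u$. Set
\[
q_u:=\P\big(u(x)=u\,\big|\,u(x)\leq u\big),\qquad t_0:=\E[\tau\mid\tau\leq1],\qquad t_u:=2^u\quad(u\geq1).
\]
Then $q_0=1$ and $q_u\leq2\P(u(x)=u)$, so that
\begin{equation}\label{eq:levels}
t_0\leq2I\qquad\text{and}\qquad\sum_{u\geq1}(u+1)2^{\kappa u}q_u\leq CI.
\end{equation}

\begin{defn}[Patterns]
A \textbf{pattern} $\cP$ consists of a finite rooted plane tree $\cT$ with root $o$, a \textbf{scale} $j_e\geq1$ for each edge $e$, and a level $u_v\geq0$ for each vertex $v\neq o$. An \textbf{embedding} of $\cP$ is an injective map $\varphi$ from the vertices of $\cT$ to $\Z^d$ such that
\begin{itemize}
\item $\varphi(o)=0$ and $u(\varphi(v))=u_v$ for all $v\neq o$,
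\item $j(\varphi(v),\varphi(v'))=j_e$ for every edge $e=\{v,v'\}$.
\end{itemize}
The number of embeddings is denoted by $N_\cP$.
\end{defn}

Every tree $T\ni0$ in $\Z^d$ is the image of an embedding of some pattern. Condition on $\tau_0$ and on the levels of all other sites. The recovery times remain independent, and the conditional mean of $\tau_x$ is at most $t_{u(x)}$. We apply Jensen's inequality under this conditioning and then use the subadditivity of $s\mapsto s^\kappa$. This gives
\begin{equation}\label{eq:patterns}
\E[Y_\sigma^\kappa]\leq\E[\tau^\kappa]\sum_\cP\E[N_\cP^\kappa]\prod_{v\neq o}t_{u_v}^\kappa\prod_e\big(C_02^{-\alpha j_e}\big)^\kappa.
\end{equation}

To estimate $N_\cP$, we match the vertices of a pattern with its edges. Order the edges by increasing scale. Order the vertices by increasing level, with the root above all others. In both cases, ties are broken by a fixed rule that depends only on $\cT$. Now insert the edges one at a time in this order, as in Kruskal's algorithm. Each edge $e$ joins two components, and each of these has a highest vertex. Let $v$ be the lower of these two vertices. We set $e(v):=e$ and call the higher one $p(v)$.

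\begin{lem}[Matching vertices and edges]\label{lem:matching}\
\begin{enumerate}
\item The map $v\mapsto e(v)$ is a bijection from the vertices other than $o$ to the edges.
\item In every embedding, $\varphi(v)$ lies in the $j_{e(v)}$ cube containing $\varphi(p(v))$.
\item If $\cT$ has $n$ edges and the scales are fixed, then at most $2^n$ bijections arise as the levels vary.
\end{enumerate}
\end{lem}

\begin{proof}
Each $v\neq o$ stops being the highest vertex of its component exactly once, which is Point 1. Just after $e(v)$ has been inserted, $v$ and $p(v)$ are connected by edges of scale at most $j_{e(v)}$. Since the cubes are nested, this gives Point 2. For Point 3, the sequence of components depends only on $\cT$ and the scales. The bijection is determined once we know, for each of the $n$ mergers, which of the two components contains the higher vertex.
\end{proof}

The next estimate treats sites of high level with exponents close to $1$. Set
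\[
s_u:=\max\Big\{\kappa,\;1-\frac{1-a}{u+1}\Big\},
\]
so that $\kappa=s_0\leq s_1\leq\dots\leq1$.

\begin{lem}[Counting embeddings]\label{lem:embeddings}
For every pattern,
\[
\E[N_\cP^\kappa]\leq\prod_{v\neq o}\big(q_{u_v}2^{dj_{e(v)}}\big)^{s_{u_v}}.
\]
\end{lem}

\begin{proof}
For $u\geq0$, let $D_u$ consist of $o$ and the vertices with $u_v\geq u$. If $v\in D_u\setminus\{o\}$, then also $p(v)\in D_u$. Let $N_u$ be the number of injective maps $\varphi:D_u\to\Z^d$ with $\varphi(o)=0$ such that, for each $v\in D_u\setminus\{o\}$, the site $\varphi(v)$ has level $u_v$ and lies in the $j_{e(v)}$ cube containing $\varphi(p(v))$. By Lemma \ref{lem:matching}, $N_\cP\leq N_0$. Moreover, $N_u=1$ for large $u$.

Let $\mathcal F_u$ be generated by the positions and levels of the sites of level at least $u$. Then $N_u$ is $\mathcal F_u$-measurable. Given $\mathcal F_{u+1}$, each remaining site has level $u$ independently with probability $q_u$. To extend a map from $D_{u+1}$ to $D_u$, we place the vertices of level $u$ in decreasing order. There are at most $2^{dj_{e(v)}}$ positions for $v$, and all positions are distinct. Therefore
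\[
\E[N_u\mid\mathcal F_{u+1}]\leq N_{u+1}M_u,\qquad\text{where }M_u:=\prod_{v:\,u_v=u}q_u2^{dj_{e(v)}}.
\]
We use Jensen's inequality and the fact that $N_{u+1}$ is an integer to obtain
\[
\E[N_u^{s_u}\mid\mathcal F_{u+1}]\leq M_u^{s_u}N_{u+1}^{s_u}\leq M_u^{s_u}N_{u+1}^{s_{u+1}}.
\]
Iterating from $u=0$ proves the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moment}}

\begin{proof}[\unskip\nopunct]
Define
\[
g(u,j):=\big(C_0t_u2^{-\alpha j}\big)^\kappa\big(q_u2^{dj}\big)^{s_u}\qquad\text{and}\qquad\Psi:=\sum_{u\geq0}\sum_{j\geq1}g(u,j).
\]
By Lemma \ref{lem:embeddings}, the summand in \eqref{eq:patterns} is at most $\prod_{v\neq o}g(u_v,j_{e(v)})$. Fix a plane tree with $n$ edges and fix its scales. We split the sum over the levels according to the bijection $v\mapsto e(v)$. By Lemma \ref{lem:matching} Point 3, this sum is at most $2^n\prod_e\sum_ug(u,j_e)$. Summing over the scales gives $(2\Psi)^n$. There are at most $4^n$ rooted plane trees with $n$ edges, so
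\begin{equation}\label{eq:series}
\E[Y_\sigma^\kappa]\leq\E[\tau^\kappa]\sum_{n\geq0}(8\Psi)^n.
\end{equation}

It remains to bound $\Psi$. In both cases in the definition of $s_u$, we have $\alpha\kappa-ds_u\geq d(1-a)/(u+1)$. Summing the geometric series in $j$ gives
\[
\Psi\leq C\Big(t_0^\kappa+\sum_{u\geq1}(u+1)2^{\kappa u}q_u^{s_u}\Big).
\]
Recall that $1-s_u\leq(1-a)/(u+1)$. If $q_u\geq(I/4)^{u+1}$, then $q_u^{s_u}\leq q_u(4/I)^{1-a}$. Otherwise, $q_u^{s_u}\leq(I/4)^{u+a}\leq I^a4^{-u}$. Together with \eqref{eq:levels}, this shows that $\Psi\leq CI^a$.

Choose $c_1\leq1/2$ so small that $I\leq c_1$ implies $8\Psi\leq1/2$. Since $\E[\tau^\kappa]\leq1+I\leq2$, the right-hand side of \eqref{eq:series} is at most $4$. Lemmas \ref{lem:tree} and \ref{lem:grid} finish the proof.
\end{proof}

\section{Details: survival}\label{sec:survival}

This section proves Proposition \ref{prop:survival}, again with $\lambda=1$.

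\subsection{Joining two regions}

The following inequality holds in every environment. It is an equality for two single houses joined at rate $J$.

\begin{lem}[Supermultiplicativity]\label{lem:join}
Let $A$ and $B$ be disjoint finite sets. Suppose that all infection rates between houses of $A$ and houses of $B$ are at least $J$. Then
\[
1+JV(A\cup B)\geq\big(1+JV(A)\big)\big(1+JV(B)\big).
\]
\end{lem}

\begin{proof}
We may discard the empty sites. Write the generator of the process in $A\cup B$ as $\cL_A+\cL_B+\cL_\times$, where $\cL_\times$ contains the infections between $A$ and $B$. For $\eta\subset A$ and $\xi\subset B$, let $F(\eta,\xi)$ be the mean extinction time of this process started from $\eta\cup\xi$. The function $F$ is increasing, so $\cL_\times F\geq0$. Away from the empty state,
\begin{equation}\label{eq:poisson}
-\cL_AF-\cL_BF=1+\cL_\times F.
\end{equation}
Let $(\eta_t)$ be the process restricted to $A$. For nonempty $\eta\subset A$, set
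\[
\mu_A(\eta):=\sum_{x\in A}\int_0^\infty P_x(\eta_t=\eta)\,dt.
\]
This measure has total mass $V(A)$. By Dynkin's formula, every function $f$ on the subsets of $A$ satisfies
\begin{equation}\label{eq:dynkin}
\int(-\cL_Af)\,d\mu_A=\sum_{x\in A}\big(f(\{x\})-f(\emptyset)\big).
\end{equation}
Define $\mu_B$ in the same way, and set
\[
\Gamma_A(\xi):=\sum_{x\in A}\big(F(\{x\},\xi)-F(\emptyset,\xi)\big),\qquad\Gamma_B(\eta):=\sum_{y\in B}\big(F(\eta,\{y\})-F(\eta,\emptyset)\big).
\]

First, let $\eta\neq\emptyset$ and $\xi=\emptyset$. Then $\cL_BF=0$ and $\cL_\times F\geq J\Gamma_B(\eta)$. We integrate \eqref{eq:poisson} against $\mu_A$ and use \eqref{eq:dynkin} to get
\[
\sum_{x\in A}F(\{x\},\emptyset)\geq V(A)+J\int\Gamma_B\,d\mu_A.
\]
Adding the same bound with $A$ and $B$ exchanged gives
\[
V(A\cup B)\geq V(A)+V(B)+J\Big(\int\Gamma_B\,d\mu_A+\int\Gamma_A\,d\mu_B\Big).
\]
Second, integrate \eqref{eq:poisson} against $\mu_A\otimes\mu_B$ and use \eqref{eq:dynkin} in each variable. Since $\cL_\times F\geq0$, this yields
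\[
\int\Gamma_A\,d\mu_B+\int\Gamma_B\,d\mu_A\geq V(A)V(B).
\]
The last two displays prove the claim.
\end{proof}

\subsection{Comparison with the Derrida--Retaux recursion}

Let $m:=2^d$ and define
\[
G_n:=\log_{2^\alpha}\big(1+2^{-\alpha(n+1)}V(\Lambda_n)\big),\qquad X_n:=\lfloor G_n\rfloor.
\]
The box $\Lambda_{n+1}$ consists of $m$ translates of $\Lambda_n$. These carry independent copies $G_n^{(i)},X_n^{(i)}$ of $G_n,X_n$. All rates between houses of $\Lambda_{n+1}$ are at least $2^{-\alpha(n+1)}$. Repeated use of Lemma \ref{lem:join} therefore gives
\[
2^\alpha\,2^{\alpha G_{n+1}}\geq1+2^{-\alpha(n+1)}V(\Lambda_{n+1})\geq\prod_{i=1}^m2^{\alpha G_n^{(i)}}.
\]
Since $G_{n+1}\geq0$, we conclude that
\begin{equation}\label{eq:DR}
G_{n+1}\geq\Big(\sum_{i=1}^mG_n^{(i)}-1\Big)^+\qquad\text{and}\qquad X_{n+1}\geq\Big(\sum_{i=1}^mX_n^{(i)}-1\Big)^+.
\end{equation}
With equality, this is the Derrida--Retaux recursion. We use the following part of the known description of its phases.

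\begin{thm}[{\cite{CEGM84}, see \cite[Theorem A]{CDDHLS21}}]\label{thm:CEGM}
Let $m\geq2$ and let $Z_0$ be a bounded random variable with values in $\{0,1,2,\dots\}$ and $\P(Z_0\geq2)>0$. Let $Z_{k+1}$ have the law of $(Z_k^{(1)}+\dots+Z_k^{(m)}-1)^+$, where the $Z_k^{(i)}$ are independent copies of $Z_k$. If
\[
(m-1)\,\E[Z_0m^{Z_0}]>\E[m^{Z_0}],
\]
then $\lim_km^{-k}\E[Z_k]>0$.
\end{thm}

The condition holds whenever $\E[Z_0m^{Z_0};Z_0\geq2]>2$. Indeed, $((m-1)k-1)m^k$ equals $-1$ for $k=0$, is nonnegative for $k=1$, and is at least $km^k/2$ for $k\geq2$.

\subsection{From long lifetimes to survival}

\begin{lem}[Exponential lifetimes]\label{lem:density}
If $\tau\leq K$ almost surely, then
\[
\limsup_{n\to\infty}m^{-n}\E[X_n]\leq C\log(2+K)\,\theta.
\]
\end{lem}

\begin{proof}
Let $t\geq K$ and put $r_x:=P_x(\zeta\leq t)$ for the unrestricted process. By Harris' inequality, the processes started from the sites of $\Lambda_n$ are all extinct by time $t$ with probability at least $\prod_{x\in\Lambda_n}r_x$. On this event, the process in $\Lambda_n$ is extinct by time $t$, whatever its initial state. Repeating this in successive time intervals shows that
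\[
1+V(\Lambda_n)\leq(1+m^nt)\prod_{x\in\Lambda_n}r_x^{-1}.
\]
A single infected house recovers before time $t$ without emitting an arrow with probability at least $c/(1+K)$. Hence $r_x\geq c/(1+K)$, and convexity gives $-\log r_x\leq C\log(2+K)(1-r_x)$. Taking expectations,
\[
\E[\log(1+V(\Lambda_n))]\leq\log(1+m^nt)+C\log(2+K)\,m^n\bar P(t).
\]
Now use $X_n\leq C\log(1+V(\Lambda_n))$, divide by $m^n$, and let first $n$ and then $t$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:survival}]
Replacing $\tau$ by $\tau\wedge K$ can only decrease $\theta$.

\emph{Point 1.} By monotone convergence, we may assume that $\tau$ is bounded and that the expectation in question is at least $c_2/2$. Then $X_n$ is bounded. We have $2^{-\alpha n}V(\Lambda_n)\leq2^{\alpha(X_n+2)}$ and $2^{\alpha a}=m$, so
\[
\Xi\big(2^{-\alpha n}V(\Lambda_n)\big)\leq C\big(1+X_nm^{X_n}\mathbf 1\{X_n\geq2\}\big).
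\]
If $c_2$ is large enough, Theorem \ref{thm:CEGM} thus applies to $Z_0=X_n$. By \eqref{eq:DR}, $X_{n+k}$ stochastically dominates $Z_k$. Lemma \ref{lem:density} now gives $\theta>0$.

\emph{Point 2.} Truncate $\tau$ at $K$. The assumption forces $K\geq2^{3\alpha}$, so there is $n\geq0$ with $2^{\alpha(n+2)}\leq K<2^{\alpha(n+3)}$. Write $X_0(x)$ for the copy of $X_0$ at the site $x$. If $\tau_x=K$, then $X_0(x)\geq n+1$. For nonnegative $y_i$, we have $(\sum_iy_i-1)^+\geq\sum_i(y_i-1)^+$. Hence \eqref{eq:DR} implies $X_n\geq\sum_{x\in\Lambda_n}(X_0(x)-n)^+$, and
\[
\E[X_n]\geq m^n\,\P(\tau\geq K)\geq m^{-3}K^a\,\P(\tau\geq K)\geq2.
\]
Since $\E[X_{k+1}]\geq m\E[X_k]-1$, all $k\geq n$ satisfy
\[
m^{-k}\E[X_k]\geq m^{-n}(\E[X_n]-1)\geq K^{-a}.
\]
Lemma \ref{lem:density} gives the claim.

\emph{Point 3.} Every copy of $G_0$ in $\Lambda_n$ is at least $g:=\log_{2^\alpha}(2^{-\alpha}s)$. By \eqref{eq:DR}, $G_n\geq m^n(g-1)$. The claim follows from $1+V(\Lambda_n)\geq2^{\alpha G_n}$.
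\end{proof}

\section{Details: the discrete-time model}\label{sec:lorac}

\begin{proof}[Proof of Theorem \ref{thm:lorac}]
Lockdowns only close edges, so we may assume that there are none. By monotonicity in $p$, and after adjusting $c$, we may also assume $p\geq1/\e$. Put
\[
T:=\frac1{\log(1/p)}\in\Big[1,\frac1{1-p}\Big].
\]
Consider the continuous-time process on $\Z$ with the same houses, with $\tau_x=T$ at every house, and with a large rate $\lambda$ that will depend only on $\alpha$. We generate arrows between all pairs of sites and ignore those that involve an empty site. We will embed the LoRaC into this process.

Call $(t+1,x)$ open if $x$ is a house without a recovery mark in $(t,t+1]$. This gives the vertex states of the LoRaC. Let $t+S_{t,x}$ be the first recovery mark at $x$ in this interval, with $S_{t,x}=1$ if there is none. Given the houses and the vertex states, the $S_{t,x}$ are independent. Since $T\geq1$, each of them is at most $s$ with probability at most $2s$.

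Let $\Sigma:=\sum_{y\neq0}|y|^{-\alpha}$. The arrows leaving $x$ during $(t,t+S_{t,x})$ have iid targets with law $|x-y|^{-\alpha}/\Sigma$. Their number $N'$ is Poisson with the random mean $\lambda\Sigma S_{t,x}$. On the other hand,
\[
(1+r)^{-\alpha}\leq(1+r^\alpha)^{-1}\leq1-\exp(-r^{-\alpha}).
\]
So in the LoRaC, the endpoints $y\neq x$ of the open edges from $(t,x)$ are stochastically dominated by $N$ iid targets with the same law, where $N$ is Poisson with mean $\Sigma$.

We claim that $N'$ stochastically dominates $N$ if $\lambda$ is large. Let $\lambda\geq8$. With probability at least $1/2$, the mean of $N'$ is at least $2\Sigma$. Comparing Poisson weights gives
\[
\P(N'\geq k)\geq\tfrac12\e^{-\Sigma}2^k\,\P(N\geq k),
\]
which settles all $k$ above some $k_0=k_0(\alpha)$. For $1\leq k\leq k_0$, we have $\P(N\geq k)\leq1-\e^{-\Sigma}$, while $\P(N'\geq k)\to1$ as $\lambda\to\infty$, uniformly in $T$ and in the vertex states. This proves the claim.

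Given the houses and the vertex states, we can therefore sample the edges of the LoRaC with their correct law such that each open edge $(t,x)\to(t+1,y)$ with $y\neq x$ corresponds to an arrow from $x$ to $y$ during $(t,t+S_{t,x})$. If $x$ is infected at time $t$ and $(t+1,y)$ is open, then $y$ is infected at time $t+1$. The same is true for $y=x$. Hence an infinite open path from $(0,0)$ forces the continuous-time process started from $0$ to survive.

By Theorem \ref{thm:main}, this has probability zero if $\rho\,\Xi(\lambda T)\leq c_1$. Since $\Xi(\lambda T)\leq C(1-p)^{-1/\alpha}\log(\e/(1-p))$, this holds under the assumption of the theorem. By stationarity, almost surely no vertex starts an infinite open path.
\end{proof}

\begin{thebibliography}{CDDHLS21}

\bibitem[Bar96]{Bar96} Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In: \emph{Proc. 37th FOCS} (1996), 184--193.

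\bibitem[BDS91]{BDS91} M. Bramson, R. Durrett and R. H. Schonmann. The contact process in a random environment. \emph{Ann. Probab.} 19 (1991), 960--983.

\bibitem[BN26]{BN26} S. A. Bethuelsen and F. Namugera. The truncation property and continuity for the long-range contact process on $\Z^d$. arXiv:2604.15753.

\bibitem[CDDHLS21]{CDDHLS21} X. Chen, V. Dagard, B. Derrida, Y. Hu, M. Lifshits and Z. Shi. The Derrida--Retaux conjecture on recursive models. \emph{Ann. Probab.} 49 (2021), 637--670.

\bibitem[CEGM84]{CEGM84} P. Collet, J.-P. Eckmann, V. Glaser and A. Martin. Study of the iterations of a mapping associated to a spin glass model. \emph{Comm. Math. Phys.} 94 (1984), 353--370.

\bibitem[CL92]{CL92} D. Chen and T. M. Liggett. Finite reversible nearest particle systems in inhomogeneous and random environments. \emph{Ann. Probab.} 20 (1992), 152--173.

\bibitem[DGLT09]{DGLT09} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli. Fractional moment bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} 287 (2009), 867--887.

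\bibitem[DR14]{DR14} B. Derrida and M. Retaux. The depinning transition in presence of disorder: a toy model. \emph{J. Stat. Phys.} 156 (2014), 268--290.

\bibitem[GHLM25]{GHLM25} P. A. Gomes, M. R. Hil\'ario, B. N. B. de Lima and T. Mountford. The extinction of the contact process in a one-dimensional random environment with long-range interactions. arXiv:2506.17444.

\bibitem[GL82]{GL82} D. Griffeath and T. M. Liggett. Critical phenomena for Spitzer's reversible nearest particle systems. \emph{Ann. Probab.} 10 (1982), 881--895.

\bibitem[Har74]{Har74} T. E. Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

\bibitem[Hof05]{Hof05} C. Hoffman. Phase transition in dependent percolation. \emph{Comm. Math. Phys.} 254 (2005), 1--22.

\bibitem[HS18]{HS18} Y. Hu and Z. Shi. The free energy in the Derrida--Retaux recursive model. \emph{J. Stat. Phys.} 172 (2018). arXiv:1705.03792.

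\bibitem[HSST23]{HSST23} M. R. Hil\'ario, M. S\'a, R. Sanchis and A. Teixeira. Phase transition for percolation on a randomly stretched square lattice. \emph{Ann. Appl. Probab.} 33 (2023). arXiv:1912.03320.

\bibitem[JKI15]{JKI15} R. Juh\'asz, I. A. Kov\'acs and F. Igl\'oi. Long-range epidemic spreading in a random environment. \emph{Phys. Rev. E} 91 (2015), 032815.

\bibitem[JV23]{JV23} B. Jahnel and A. D. Vu. A long-range contact process in a random environment. arXiv:2310.12061.

\bibitem[Kle94]{Kle94} A. Klein. Extinction of contact and percolation processes in a random environment. \emph{Ann. Probab.} 22 (1994), 1227--1251.

\bibitem[KSV22]{KSV22} H. Kesten, V. Sidoravicius and M. E. Vares. Oriented percolation in a random environment. \emph{Electron. J. Probab.} 27 (2022).

\bibitem[Lig91]{Lig91} T. M. Liggett. Spatially inhomogeneous contact processes. In: \emph{Spatial Stochastic Processes}. Birkh\"auser, 1991.

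\bibitem[Lig99]{Lig99} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem[Puh99]{Puh99} A. L. Puha. A reversible nearest particle system on the homogeneous tree. \emph{J. Theoret. Probab.} 12 (1999).

\bibitem[Ton08]{Ton08} F. L. Toninelli. Disordered pinning models and copolymers: beyond annealed bounds. \emph{Ann. Appl. Probab.} 18 (2008). arXiv:0709.1629.

\end{thebibliography}

\end{document}
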